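\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,total={6in,23.7cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bu}{\pmb u}
\newcommand{\bU}{\pmb U}
\newcommand{\bff}{\pmb f}
\newcommand{\bk}{\pmb k}
\newcommand{\bA}{\pmb A}
\newcommand{\bB}{\pmb B}
\newcommand{\bC}{\pmb C}
\newcommand{\bM}{\pmb M}
\newcommand{\bN}{\pmb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\oo}{\overline\Omega}
\newcommand{\oV}{\overline V}
\newcommand{\one}{\mathbf 1}
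\newcommand{\dx}{\,{\rm d}x}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\cp}{cap}

\begin{document}

\title[Reaction-diffusion-ODE systems]{Necessary and sufficient conditions for the existence of stable discontinuous stationary solutions to reaction-diffusion-ODE systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$ ordinary differential equations coupled with one reaction-diffusion equation under the no-flux boundary condition. Cygan, Marciniak-Czochra, Karch and Suzuki obtained stable discontinuous stationary solutions by modifying a stable constant solution on a set of small measure. We dispense with both the constant solution and the smallness of the set, and we give conditions which are necessary as well as sufficient. For large diffusion, the condition is the stability of one explicit matrix. For a fixed domain and any diffusion coefficient, we identify all limits of uniformly stable patterns. Finally, we characterise the nonlinearities which admit a stable discontinuous stationary solution in some domain, in terms of finite compartment models. For cooperative bistable nonlinearities, this characterisation reduces to explicit inequalities at two points of the nullcline. For general ones, no bounded number of points suffices.
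\end{abstract}

\maketitle

\section{Introduction}

We ask which nonlinearities produce stable patterns in the system
\begin{equation}\label{sys}
\begin{aligned}
\bu_t&=\bff(\bu,v), && x\in\oo,\quad t>0,\\
v_t&=\gamma\Delta v+g(\bu,v), && x\in\Omega,\quad t>0,\\
\partial_\nu v&=0, && x\in\partial\Omega,\quad t>0.
\end{aligned}
\end{equation}
Here $\bu(x,t)\in\R^n$, $v(x,t)\in\R$, the functions $\bff$ and $g$ are of class $C^2$, and $\gamma>0$. A domain $\Omega\subset\R^N$ is always bounded and connected, with a $C^2$-boundary. Stationary solutions satisfy
\begin{equation}\label{stat}
\bff(\bU,V)=0,\qquad \gamma\Delta_\nu V+g(\bU,V)=0 .
\end{equation}
The first equation is algebraic, so $\bU$ may jump between different branches of its solutions. Non-constant solutions which stay on one branch are typically unstable \cite{CMKS0}, and this makes the discontinuous ones the natural candidates for stable patterns.

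Discontinuous stationary solutions of particular models were studied, {\it e.g.}, in \cite{MTH,Wei,HMT,KMT,ATZ,ZZLG}; see \cite{Fronts} for fronts on the line. The general theory is due to Cygan, Marciniak-Czochra, Karch and Suzuki \cite{CMKS}. They start from a stable constant solution and pass to a second branch on a set $\Omega_2$ of small measure. The resulting solution is stable if $\gamma$ is large, $\bff_{\bu}$ is a stable matrix on both branches, and $g_v<0$ \cite[Thms.~2.6, 2.11, 2.13]{CMKS}. Kowall, Marciniak-Czochra and M\"unnich \cite{KMM} then proved a linearisation principle which makes the condition $g_v<0$ unnecessary. The construction was applied to classical models in \cite{CMK} and extended to several diffusing components in \cite{MCAM}. All these general existence results need a constant solution and a small set $\Omega_2$, and they give sufficient conditions only.

We remove both requirements and solve the existence problem in three forms: for large diffusion (Theorem~\ref{thm:large}), for a given domain and a given $\gamma$ (Theorem~\ref{thm:relax}), and when the domain may be chosen freely (Theorems~\ref{thm:net} and~\ref{thm:two}). In each case the condition is necessary and sufficient. We also give a condition under which every measurable partition of every domain carries a stable solution (Theorem~\ref{thm:all}).

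Several ideas are borrowed. The contraction argument and the elimination of $\bu$ from the eigenvalue problem follow \cite{CMKS}. Replacing sets by volume fractions is the relaxation method of Young \cite{Young}. The large diffusion limit is the shadow limit, studied for the evolution problem in \cite{KMMi}. Domains made of weakly connected chambers were used for classical reaction-diffusion equations by Matano \cite{Mat}, Hale and Vegas \cite{HV}, and Morita \cite{Mor}. The reduction to pairs in Proposition~\ref{prop:edge} is modelled on the edge theorem of control theory \cite{BHH}.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:con} turns approximate stationary solutions into exact ones, and Section~\ref{sec:lin} deals with the linearised operators. The theorems on a given domain are proved in Section~\ref{sec:proofs}, and those on compartment models in Section~\ref{sec:net}. Section~\ref{sec:ex} contains examples.

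\subsection*{Notation}
We write $s(L)$ for the supremum of the real parts of the spectrum of a matrix or an operator $L$. The Neumann Laplacian is $\Delta_\nu$, and $0=\mu_0<\mu_1\le\dots$ are the eigenvalues of $-\Delta_\nu$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. Partitions are finite and measurable.

\section{Main results}\label{sec:main}

\subsection{Stationary solutions}
A point $z=(\bu,v)$ is a \emph{stable state} at the \emph{level} $v$ if $\bff(z)=0$ and $s(\bff_{\bu}(z))<0$. Nothing is required of $g(z)$. By the implicit function theorem, the connected components of the set $\cS$ of stable states are graphs
\[
z_i(v)=(\bk_i(v),v),\qquad v\in\V_i,
\]
of at most countably many $C^2$-functions on open intervals. We call them \emph{branches} and put $h_i(v)=g(z_i(v))$. Let $\cP_1$ and $\cP_2$ be the open sets of levels with at least one and with at least two stable states, respectively.

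For $z\in\cS$, let $\bA,\bB,\bC,d$ be the values of $\bff_{\bu},\bff_v,g_{\bu},g_v$ at $z$, and set
\[
H(z,\lambda)=d+\bC(\lambda\pmb I-\bA)^{-1}\bB,\qquad\text{so that}\quad H(z_i(v),0)=h_i'(v).
\]
A compact set $K\subset\cS$ meets finitely many branches, and the sets $K_i=\{v\in\V_i: z_i(v)\in K\}$ are compact. We write $a(K)=\max_K s(\bff_{\bu})<0$. If $\kappa<-a(K)$, then $H$ is bounded on $K\times\{\Re\lambda\ge-\kappa\}$.

For a bounded measurable $Z:\Omega\to\R^{n+1}$, consider the operator
\[
\cL_Z\begin{pmatrix}\pmb\varphi\\ \psi\end{pmatrix}
=\begin{pmatrix}\bff_{\bu}(Z)\pmb\varphi+\bff_v(Z)\psi\\ \gamma\Delta_\nu\psi+g_{\bu}(Z)\pmb\varphi+g_v(Z)\psi\end{pmatrix}
\qquad\text{on}\quad L^2(\Omega)^{n+1}.
\]

\begin{defi}
A \emph{stationary solution} is a bounded weak solution $Z=(\bU,V)$ of \eqref{stat}; in particular $V\in C(\oo)$. It is \emph{stable} if $s(\cL_Z)<0$, and \emph{discontinuous} if $\bU$ has no continuous representative. A family of stationary solutions is \emph{uniformly stable} if it is bounded in $L^\infty$ and $\sup s(\cL_Z)<0$.
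\end{defi}

By \cite[Sec.~3]{KMM}, a stable stationary solution is also nonlinearly stable: solutions of \eqref{sys} which start sufficiently close to it in $L^\infty(\Omega)^{n+1}$ are global and converge to it exponentially in that norm.

We recall that $s(\cL_Z)\ge\operatorname{ess\,sup}_\Omega s(\bff_{\bu}(Z))$, see \cite[Sec.~4.1]{CMKS}. Hence the essential range of a stable solution is a compact subset of $\cS$, and
\begin{equation}\label{form}
\bU(x)=\bk_i(V(x))\qquad\text{for}\quad x\in\Omega_i
\end{equation}
for some partition $(\Omega_i)$ of $\Omega$. Such a solution is discontinuous exactly when at least two sets $\Omega_i$ have positive measure. If $Z$ has values in a compact set $K\subset\cS$ and $\Re\lambda>a(K)$, we may eliminate $\pmb\varphi$. By the Fredholm alternative, $\lambda$ is then in the spectrum of $\cL_Z$ if and only if the operator
\begin{equation}\label{T}
T_Z(\lambda)=-\gamma\Delta_\nu+\lambda-H(Z,\lambda)
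\end{equation}
is not injective.

\subsection{Large diffusion}
Given stable states $z_1,\dots,z_J$, weights $\theta_i\ge0$ with $\sum\theta_i=1$, and $\mu\ge0$, define
\[
\bM(\mu)=\begin{pmatrix}\bA_1&&&\bB_1\\&\ddots&&\vdots\\&&\bA_J&\bB_J\\ \theta_1\bC_1&\cdots&\theta_J\bC_J&\sum\theta_id_i-\mu\end{pmatrix}.
\]
Its characteristic polynomial is
\begin{equation}\label{char}
\Big(\lambda+\mu-\sum_i\theta_iH(z_i,\lambda)\Big)\prod_i\det(\lambda\pmb I-\bA_i).
\end{equation}

\begin{theorem}[Large diffusion]\label{thm:large}
For every domain $\Omega$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a uniformly stable sequence of discontinuous stationary solutions with diffusion coefficients $\gamma_j\to\infty$.
\item[(ii)] There are $J\ge2$ different stable states $z_i=(\bk_i(\oV),\oV)$ at a common level, and weights $\theta_i$, such that
\[
\sum_i\theta_i\,g(z_i)=0\qquad\text{and}\qquad s(\bM(0))<0 .
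\]
\end{enumerate}
Assume {\rm(ii)}. For every sufficiently small $\varepsilon>0$ there are $\delta,\gamma_0>0$ such that, for all $\gamma\ge\gamma_0$ and every partition with
\[
\sum_i\big||\Omega_i|-\theta_i|\Omega|\big|<\delta,
\]
there is exactly one stationary solution \eqref{form} with $\|V-\oV\|_\infty\le\varepsilon$. These solutions form a uniformly stable family.
\end{theorem}

\begin{rem}
For $J=2$ and $\theta=(1,0)$, condition (ii) says that $z_1$ is a constant solution, that its Jacobian matrix is stable, and that $\bA_1$ and $\bA_2$ are stable. The partition must then have small $|\Omega_2|$. This is the setting of \cite[Thm.~2.11]{CMKS}. For other weights, the sets $\Omega_i$ are not small and the states $z_i$ need not be constant solutions.
\end{rem}

\subsection{Arbitrary diffusion}
Now both $\Omega$ and $\gamma>0$ are fixed, and the weights may depend on $x$.

\begin{defi}
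Let $K\subset\cS$ be compact. A \emph{relaxed solution} carried by $K$ consists of measurable functions $\theta_i\ge0$ with $\sum\theta_i=1$ and a function $V\in W^{1,2}(\Omega)\cap C(\oo)$ such that $V\in K_i$ almost everywhere on $\{\theta_i>0\}$ and
\begin{equation}\label{relax}
\gamma\Delta_\nu V+\sum_i\theta_ih_i(V)=0 .
\end{equation}
It is \emph{stable} if the operator $-\gamma\Delta_\nu+\lambda-\sum_i\theta_iH(z_i(V),\lambda)$ is injective for all $\Re\lambda\ge0$. A partition is \emph{admissible} if $V\in K_i$ almost everywhere on $\Omega_i$.
\end{defi}

For example, constants $\theta_i$ and $\oV$ with $\sum\theta_ih_i(\oV)=0$ form a relaxed solution. By \eqref{char}, it is stable if and only if $s(\bM(\gamma\mu_k))<0$ for all $k\ge0$.

\begin{theorem}[Arbitrary diffusion]\label{thm:relax}\
\begin{enumerate}
\item[(a)] Let $(\theta,V)$ be a stable relaxed solution. For every sufficiently small $\varepsilon>0$ there is $\delta>0$ such that each admissible partition with
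\begin{equation}\label{weak}
\sum_i\|\one_{\Omega_i}-\theta_i\|_{(W^{1,2}(\Omega))^*}<\delta
\end{equation}
carries exactly one stationary solution $(\widetilde\bU,\widetilde V)$ of the form \eqref{form} with $\|\widetilde V-V\|_\infty\le\varepsilon$. These solutions form a uniformly stable family, and such partitions exist for every $\delta>0$.
\item[(b)] Every uniformly stable sequence $(\bU_j,V_j)$ has a subsequence along which $V_j\to V$ uniformly and $\one_{\Omega_i^j}\to\theta_i$ weakly-$*$, where $(\theta,V)$ is a stable relaxed solution.
\item[(c)] A function $V$ is the uniform limit of the components $V_j$ of a uniformly stable sequence of discontinuous stationary solutions if and only if $V(\oo)\cap\cP_2\ne\emptyset$ and $(\theta,V)$ is a stable relaxed solution for some $\theta$.
\end{enumerate}
\end{theorem}

The following assumption allows us to drop every restriction on the partition.

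\begin{assumption}\label{ass:pair}
The compact set $K\subset\cS$ satisfies $s(\bM(\mu))<0$ for all $\mu\ge0$, all pairs $z_1,z_2\in K$ {\rm(}possibly at different levels{\rm)}, and all weights $\theta_1+\theta_2=1$.
\end{assumption}

\begin{theorem}[Arbitrary partitions]\label{thm:all}
Let the branches $\bk_1,\dots,\bk_J$ be defined on $[\alpha_1,\alpha_2]$, with $h_i(\alpha_1)\ge0\ge h_i(\alpha_2)$. Suppose that the union of their graphs over this interval satisfies Assumption~\ref{ass:pair}. Then, for every domain, every $\gamma>0$ and every partition, there is exactly one stationary solution \eqref{form} with $\alpha_1\le V\le\alpha_2$. These solutions form a uniformly stable family.
\end{theorem}

\begin{rem}
Assumption~\ref{ass:pair} holds if $\Re H(z,\lambda)<0$ for $z\in K$ and $\Re\lambda\ge0$. This covers the sign conditions of \cite[Prop.~4.3]{CMKS}, a result for $n=1$ whose proof does not extend to $n\ge2$ \cite[Rem.~4.4]{CMKS}. Proposition~\ref{prop:edge} below is its counterpart for all $n$, and it is sharp up to the marginal case.
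\end{rem}

\subsection{Nonlinearities which admit stable patterns}
Consider the compartment model
\begin{equation}\label{comp}
\bu_j'=\bff(\bu_j,v_j),\qquad v_j'=\frac1{m_j}\sum_{k=1}^Mc_{jk}(v_k-v_j)+g(\bu_j,v_j),\qquad j=1,\dots,M,
\end{equation}
where $m_j>0$, $c_{jk}=c_{kj}\ge0$, and the graph with edges $\{j\ne k: c_{jk}>0\}$ is connected. A \emph{stable network} is such a model together with an equilibrium $(z_1,\dots,z_M)\in\cS^M$ at which the Jacobian matrix is stable. Its \emph{range} is the interval $[\min v_j,\max v_j]$.

\begin{theorem}[Characterisation]\label{thm:net}
For arbitrary $C^2$-nonlinearities, the following are equivalent.
\begin{enumerate}
\item[(i)] System \eqref{sys} has a stable discontinuous stationary solution for some $N\ge1$, some domain $\Omega\subset\R^N$ and some $\gamma>0$.
\item[(ii)] For every $N\ge3$ and every $\gamma>0$, it has such a solution in some smooth domain $\Omega\subset\R^N$.
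\item[(iii)] There is a stable network whose range is contained in $\cP_1$ and meets $\cP_2$.
\end{enumerate}
\end{theorem}

The number of compartments cannot be bounded independently of the nonlinearities, see Section~\ref{sec:many}. However, two compartments suffice for a large class of systems.

\begin{theorem}[Two-point criterion]\label{thm:two}
Let $\V$ be an open interval. If, for some $\Omega$ and $\gamma$, there is a stable stationary solution with $V(\oo)\subset\V$, then one of the following holds.
\begin{enumerate}
\item[(A)] Some stable state $z$ at a level in $\V$ satisfies $g(z)=0$ and $H(z,0)<0$.
\item[(B)] There are stable states $z_1,z_2$ at levels $v_1\le v_2$ in $\V$, with $g(z_1)<0<g(z_2)$, such that the numbers $\ell=v_2-v_1$ and $p_j=H(z_j,0)/|g(z_j)|$ satisfy
\[
\ell p_1<1\qquad\text{and}\qquad p_1+p_2<\ell p_1p_2 .
\]
\end{enumerate}
Conversely, assume that $\V\subset\cP_2$ and that all stable states at levels in $\V$ satisfy
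\begin{equation}\label{coop}
\Re H(z,\lambda)\le H(z,0)\qquad\text{for}\quad\Re\lambda\ge0 .
\end{equation}
Then each of {\rm(A)} and {\rm(B)} implies that, for all $N\ge2$ and $\gamma>0$, some smooth domain in $\R^N$ carries a stable discontinuous stationary solution with $V(\oo)\subset\V$. In case {\rm(A)}, and in case {\rm(B)} with $\ell=0$, every domain does.
\end{theorem}

\begin{rem}
Since $H(z,\lambda)=d+\int_0^\infty e^{-\lambda t}\bC e^{t\bA}\bB\,{\rm d}t$, inequality \eqref{coop} holds whenever $\bC e^{t\bA}\bB\ge0$. This includes all cooperative systems, and all systems with $n=1$ and $f_vg_u\ge0$. The necessity of (A) or (B) needs no such assumption. Throughout the paper, stability means $s(\cL_Z)<0$; the marginal case $s(\cL_Z)=0$ is not considered.
\end{rem}

\section{Construction of discontinuous stationary solutions}\label{sec:con}

Put $q=2+2/N$, $p=N+2$ and $G=(1-\gamma\Delta_\nu)^{-1}$. The operator $G$ is a positive contraction on $L^\infty(\Omega)$, and it is compact from $L^p(\Omega)$ to $C(\oo)$. We need estimates which depend on $\Omega$ and $\gamma$ only through a constant $S$ such that
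\begin{equation}\label{sob}
|\Omega|\le S,\qquad \|w\|_q^2\le S\big(\gamma\|\nabla w\|_2^2+\|w\|_2^2\big)\quad\text{for all}\quad w\in W^{1,2}(\Omega).
\end{equation}

\begin{lemma}\label{lem:stamp}
There is $C=C(N,S)$ such that, for all real $F\in L^p(\Omega)$ and $t\in\R$, the function $w=GF$ satisfies
\[
\sup w\le t+C\,\|(F-t)\one_{\{w>t\}}\|_p .
\]
In particular, $\|GF\|_\infty\le C\|F\|_p$.
\end{lemma}

\begin{proof}
Subtracting $t$ from $F$ and $w$, we may assume that $t=0$. Let $\Lambda=\|F\one_{\{w>0\}}\|_p$ and $\phi(l)=|\{w>l\}|$. We test the equation with $(w-l)_+$, $l\ge0$, and use \eqref{sob} and the H\"older inequality. For $l'>l$, this gives
\[
(l'-l)\,\phi(l')^{1/q}\le\|(w-l)_+\|_q\le S\Lambda\,\phi(l)^{1-1/p-1/q}.
\]
Since $q(1-1/p-1/q)>1$, the iteration lemma of Stampacchia \cite[Ch.~II, Lemma~B.1]{KS} yields $\phi(C\Lambda)=0$.
\end{proof}

\begin{lemma}\label{lem:core}
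Let $K\subset\cS$ be compact, $0<\kappa<-a(K)$ and $S,C_0>0$. There are $\varepsilon_0,C_1>0$, depending only on these data and on $N,\bff,g$, with the following property. Suppose that \eqref{sob} holds, that $(\Omega_i)$ is a partition, and that $W$ is measurable with $W\in K_i$ on $\Omega_i$. Put $Z=z_i(W)$ on $\Omega_i$ and assume that
\begin{equation}\label{res}
\|T_Z(\lambda)^{-1}\|_{L^2\to L^2}\le C_0\qquad\text{for all}\quad\Re\lambda\ge-\kappa .
\end{equation}
If $0<\varepsilon\le\varepsilon_0$ and
\[
\eta:=\|W-G(W+g(Z))\|_\infty\le\varepsilon/C_1,
\]
then there is exactly one stationary solution \eqref{form} with $\|V-W\|_\infty\le\varepsilon$. It satisfies $s(\cL_{(\bU,V)})\le-\kappa$.
\end{lemma}

\begin{proof}
We take $\varepsilon_0$ so small that $K'=\{z_i(v):\operatorname{dist}(v,K_i)\le\varepsilon_0\}$ is a compact subset of $\cS$ with $a(K')<-\kappa$. Put $h(x,v)=h_i(v)$ for $x\in\Omega_i$. We look for a zero of
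\begin{equation}\label{Phi}
\Phi(w)=w-G\big(w+h(\cdot,w)\big)
\end{equation}
in the ball $\|w-W\|_\infty\le\varepsilon$. With $b=1+H(Z,0)$, we have $\Phi'(W)=I-Gb$ and $T_Z(0)=G^{-1}-b$. Therefore
\[
\Phi'(W)^{-1}=I+T_Z(0)^{-1}b .
\]
If $F\in L^\infty(\Omega)$, then $\psi=T_Z(0)^{-1}F$ is bounded by elliptic regularity, and $\psi=G(F+b\psi)$. By Lemma~\ref{lem:stamp} and interpolation,
\[
\|\psi\|_\infty\le\|F\|_\infty+C\|\psi\|_\infty^{1-2/p}\|\psi\|_2^{2/p}.
\]
Now \eqref{res} gives $\|\psi\|_\infty\le C\|F\|_\infty$. Hence the norm of $\Phi'(W)^{-1}$ on $L^\infty(\Omega)$ is at most $C_1/2$, for a constant $C_1$ depending only on the data.

Moreover, $\|\Phi'(w)-\Phi'(W)\|\le C\varepsilon$ on the ball. After decreasing $\varepsilon_0$, the map
\begin{equation}\label{newton}
w\mapsto w-\Phi'(W)^{-1}\Phi(w)
\end{equation}
has Lipschitz constant at most $1/2$ there. It moves the centre by at most $C_1\eta/2\le\varepsilon/2$, so it has a unique fixed point $V$.

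Finally, $H(z_i(v),\lambda)$ is Lipschitz in $v$ on $K'$, uniformly for $\Re\lambda\ge-\kappa$. Thus $\|T_{(\bU,V)}(\lambda)-T_Z(\lambda)\|\le C\varepsilon$. If $C\varepsilon_0<1/C_0$, then $T_{(\bU,V)}(\lambda)$ is invertible in this half-plane.
\end{proof}

\section{Linear stability}\label{sec:lin}

Let $Z$ have values in a compact set $K\subset\cS$, and let $\kappa<-a(K)$. For $\|\psi\|_2=1$ we have
\begin{equation}\label{num}
\langle T_Z(\lambda)\psi,\psi\rangle=\lambda+\gamma\|\nabla\psi\|_2^2-\int_\Omega H(Z,\lambda)|\psi|^2\dx .
\end{equation}
Taking real and imaginary parts, we obtain, with $C=C(K,\kappa)$,
\begin{equation}\label{apriori}
|\lambda|+\gamma\|\nabla\psi\|_2^2\le C\big(1+\|T_Z(\lambda)\psi\|_2\big)\qquad\text{for}\quad\Re\lambda\ge-\kappa .
\end{equation}

\begin{lemma}\label{lem:lim}
Fix $\Omega$, a compact set $K\subset\cS$ and a real number $\kappa<-a(K)$. Let $Z_j:\Omega\to K$ be measurable and $\gamma_j\to\gamma\in(0,\infty]$. Denote by $T_j$ the operators \eqref{T} for $Z_j$ and $\gamma_j$. Assume that $H(Z_j,\lambda)\to Q(\cdot,\lambda)$ weakly-$*$ in $L^\infty(\Omega)$ whenever $\Re\lambda>a(K)$. Set
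\[
T(\lambda)=-\gamma\Delta_\nu+\lambda-Q(\cdot,\lambda)\qquad\text{if}\quad\gamma<\infty .
\]
If $\gamma=\infty$, let $T(\lambda)$ be the multiplication by $\lambda-|\Omega|^{-1}\int_\Omega Q(x,\lambda)\dx$ on $\C$.
\begin{enumerate}
\item[(a)] The set $\Sigma$ of those $\lambda$ with $\Re\lambda\ge-\kappa$ for which $T(\lambda)$ is not injective is finite.
\item[(b)] On every closed subset of $\{\Re\lambda\ge-\kappa\}$ disjoint from $\Sigma$, the operators $T_j(\lambda)^{-1}$ exist and are uniformly bounded on $L^2(\Omega)$ for large $j$.
\item[(c)] If all $T_j(\lambda)$ are injective for $\Re\lambda>-\kappa$, then so is $T(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Q$ is analytic in $\lambda$ and obeys the same bounds as $H$. Thus $T$ is an analytic family of Fredholm operators of index zero. As in \eqref{apriori}, the set $\Sigma$ is bounded, and (a) follows from the analytic Fredholm theorem.

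Next, let $\lambda_j\to\lambda$ in the half-plane, let $\psi_j$ be bounded in $L^2(\Omega)$, and let $T_j(\lambda_j)\psi_j\to F$ in $L^2(\Omega)$. Then $\gamma_j\|\nabla\psi_j\|_2^2$ is bounded. Along a subsequence, $\psi_j\to\psi$ strongly in $L^2(\Omega)$ and weakly in $W^{1,2}(\Omega)$, and $H(Z_j,\lambda_j)\psi_j\to Q(\cdot,\lambda)\psi$ weakly. Therefore
\begin{equation}\label{limit}
T(\lambda)\psi=F .
\end{equation}
For $\gamma=\infty$, the function $\psi$ is constant, and integration over $\Omega$ gives \eqref{limit} with $F$ replaced by its mean value.

If (b) fails, then along a subsequence there are $\lambda_j$ in the closed set and $\|\psi_j\|_2=1$ such that $T_j(\lambda_j)\psi_j\to0$. The numbers $\lambda_j$ are bounded by \eqref{apriori}. Now \eqref{limit} produces a point of $\Sigma$ in the closed set, which is a contradiction.

To prove (c), let $\lambda_0\in\Sigma$ and $\Re\lambda_0>-\kappa$. By (a) and (b), the operators $T_j(\lambda)^{-1}$ are uniformly bounded on a small circle around $\lambda_0$. They are analytic inside it, so $T_j(\lambda_0)^{-1}$ are uniformly bounded by the maximum principle. Applying \eqref{limit} to $\psi_j=T_j(\lambda_0)^{-1}F$, we see that $T(\lambda_0)$ is surjective. It is then injective, which is a contradiction.
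\end{proof}

\begin{prop}\label{prop:edge}
If $K$ satisfies Assumption~\ref{ass:pair}, then there is $\kappa>0$ such that $s(\cL_Z)\le-\kappa$ for all $\Omega$, all $\gamma>0$ and all measurable $Z:\Omega\to K$. Conversely, if one of the matrices in that assumption has $s(\bM(\mu))>0$, then in every domain there are $\gamma>0$ and $Z:\Omega\to\{z_1,z_2\}$ with $s(\cL_Z)>0$.
\end{prop}

\begin{proof}
Fix $\kappa_0\in(0,-a(K))$ and consider the equation
\begin{equation}\label{pair}
\lambda+\mu=\theta_1H(z_1,\lambda)+\theta_2H(z_2,\lambda).
\end{equation}
Its solutions $(\lambda,\mu,\theta,z_1,z_2)$ with $\Re\lambda\ge-\kappa_0$, $\mu\ge0$ and $z_1,z_2\in K$ form a compact set. By \eqref{char}, we have $\Re\lambda<0$ on this set. So there is $\kappa\in(0,\kappa_0)$ such that \eqref{pair} has no solution with $\Re\lambda\ge-\kappa$.

Suppose that $T_Z(\lambda)\psi=0$, $\|\psi\|_2=1$ and $\Re\lambda\ge-\kappa$. By \eqref{num}, the point $\lambda+\gamma\|\nabla\psi\|_2^2$ lies in the convex hull of the compact set $H(K,\lambda)\subset\C$. Let $\mu\ge0$ be the largest number for which $\lambda+\mu$ lies in this hull. Then $\lambda+\mu$ lies on a supporting line, so it is a convex combination of two points of $H(K,\lambda)$. This solves \eqref{pair}, which is impossible.

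For the converse, let $\lambda_0$ solve \eqref{pair} with $\Re\lambda_0>0$. Choose $\gamma$ such that $\mu\in\{\gamma\mu_0,\gamma\mu_1\}$. Choose $Z_j$ with values in $\{z_1,z_2\}$ such that $\one_{\{Z_j=z_1\}}\to\theta_1$ weakly-$*$. The limit operator $T(\lambda_0)$ is not injective, and we apply Lemma~\ref{lem:lim}(c) with $\kappa=0$.
\end{proof}

\section{Stability of discontinuous stationary solutions}\label{sec:proofs}

When passing to limits, we extend $h_i(v)$ and $H(z_i(v),\lambda)$ from $K_i$ to bounded continuous functions of $v\in\R$. We use two observations.

First, the essential ranges of the members of a uniformly stable family lie in one compact set
\begin{equation}\label{K}
K=\{z:\ \bff(z)=0,\ |z|\le C,\ s(\bff_{\bu}(z))\le-\kappa_0\}\subset\cS,\qquad\kappa_0>0 .
\end{equation}
Second, let a discontinuous stationary solution have values in a compact set $K\subset\cS$. The interval $V(\oo)$ is covered by finitely many closed sets $K_i$ and meets at least two of them. By connectedness,
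\begin{equation}\label{meet}
V(\oo)\quad\text{meets the compact set}\quad\bigcup_{i\ne i'}(K_i\cap K_{i'})\subset\cP_2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Assume (ii). Let $K=\{z_1,\dots,z_J\}$, and choose $\kappa>0$ with $s(\bM(0))<-\kappa$ and $a(K)<-\kappa$. We apply Lemma~\ref{lem:core} with $W\equiv\oV$. Condition \eqref{sob} holds uniformly for $\gamma\ge1$.

Estimate \eqref{res} holds with one constant $C_0$ for all large $\gamma$ and small $\delta$. Indeed, otherwise the bound degenerates along a sequence with $\gamma_j\to\infty$ and $|\Omega_i^j|\to\theta_i|\Omega|$. Along a subsequence, the functions $\one_{\Omega^j_i}$ converge weakly-$*$, and the limit operator in Lemma~\ref{lem:lim} is $\lambda-\sum\theta_iH(z_i,\lambda)$. By \eqref{char}, it does not vanish for $\Re\lambda\ge-\kappa$. This contradicts part (b) of that lemma.

The residual is $\eta=\|GF\|_\infty$, where $F=\sum\one_{\Omega_i}g(z_i)$. The mean value $\overline F$ satisfies $|\overline F|\le C\delta$. The function $w=G(F-\overline F)$ has mean zero and $\|\Delta w\|_\infty\le C/\gamma$, so $\|w\|_\infty\le C/\gamma$. Thus $\eta\le C(\delta+1/\gamma)$, and Lemma~\ref{lem:core} gives the last assertion of the theorem. Choosing all $\Omega_i$ of positive measure, we obtain (i).

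Assume (i), and let $K$ be as in \eqref{K}. Since $\|\Delta V_j\|_\infty\le C/\gamma_j$, a subsequence of $V_j$ converges uniformly to a constant $\oV$. We may assume that the same branches $1,\dots,J$, with $J\ge2$, are used on sets of positive measure for all $j$. Then $\oV\in K_i$ for each of them. We may also assume that $\one_{\Omega_i^j}$ converge weakly-$*$, and we denote the mean values of the limits by $\theta_i$. The identity $\int_\Omega g(\bU_j,V_j)\dx=0$ gives $\sum\theta_ih_i(\oV)=0$. Lemma~\ref{lem:lim}(c) with a small $\kappa>0$, together with \eqref{char}, gives $s(\bM(0))<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
(a) Cut $\Omega$ into finitely many measurable cells of small diameter, on each of which the set $\{i:\theta_i(x)>0\}$ is constant. Split each cell $E$ into parts of measures $\int_E\theta_i\dx$. The resulting partitions are admissible, and $\one_{\Omega_i}\to\theta_i$ weakly-$*$ as the diameters tend to zero. On bounded subsets of $L^\infty(\Omega)$, weak-$*$ convergence is equivalent to convergence in $(W^{1,2}(\Omega))^*$. So \eqref{weak} can be satisfied for every $\delta$.

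We apply Lemma~\ref{lem:core} with $W=V$. Along any sequence of admissible partitions with $\delta\to0$, Lemma~\ref{lem:lim} applies with $Q=\sum\theta_iH(z_i(V),\lambda)$. By its part (a), there is $\kappa\in(0,-a(K))$ such that $T(\lambda)$ is injective for $\Re\lambda\ge-\kappa$. By its part (b), estimate \eqref{res} holds with one constant for all sufficiently small $\delta$. By \eqref{relax},
\[
\eta=\Big\|G\sum_i(\theta_i-\one_{\Omega_i})h_i(V)\Big\|_\infty .
\]
This tends to zero with $\delta$, because $G:L^p(\Omega)\to C(\oo)$ is compact.

(b) Let $K$ be as in \eqref{K}. The functions $V_j$ are bounded in $W^{2,p}(\Omega)$. Along a subsequence, $V_j\to V$ in $C^1(\oo)$ and $\one_{\Omega_i^j}\to\theta_i$ weakly-$*$. We pass to the limit in the equation for $V_j$ and in the identity $\int_{\Omega_i^j}\operatorname{dist}(V_j,K_i)\dx=0$. This shows that $(\theta,V)$ is a relaxed solution carried by $K$. It is stable by Lemma~\ref{lem:lim}(c).

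(c) Necessity follows from (b) and \eqref{meet}. For sufficiency, let $v_*\in V(\oo)\cap\cP_2$. Add to $K$ two arcs of different branches over an interval around $v_*$. The preimage of this interval under $V$ contains two disjoint balls of arbitrarily small radius. In the partitions from (a), assign these balls to the two branches. The partitions remain admissible and satisfy \eqref{weak}, and the corresponding solutions are discontinuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Assumption~\ref{ass:pair} with $\theta=(1,0)$ and $\mu=0$ gives $\lambda\ne H(z,\lambda)$ for all $\lambda\ge0$. Since $H$ is bounded, it follows that $H(z,0)<0$. Thus $h_i'<0$ on $[\alpha_1,\alpha_2]$. Extend each $h_i$ affinely to a $C^1$-function on $\R$. The functional
\[
\frac\gamma2\|\nabla V\|_2^2-\sum_i\int_{\Omega_i}\int_0^{V(x)}h_i(w)\,{\rm d}w\dx
\]
is strictly convex and coercive on $W^{1,2}(\Omega)$, so it has exactly one critical point. Testing the equation with $(V-\alpha_2)_+$ and $(\alpha_1-V)_+$ gives $\alpha_1\le V\le\alpha_2$. Uniform stability follows from Proposition~\ref{prop:edge}.
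\end{proof}

\section{Compartment models}\label{sec:net}

An equilibrium $(z_j)\in\cS^M$ of \eqref{comp} satisfies
\begin{equation}\label{eq}
\sum_kc_{jk}(v_j-v_k)=m_jg(z_j).
\end{equation}
A number $\lambda$ with $\Re\lambda>\max_js(\bA_j)$ is an eigenvalue of its Jacobian matrix if and only if the matrix $\bN(\lambda)$ defined by
\[
(\bN(\lambda)\psi)_j=\sum_kc_{jk}(\psi_j-\psi_k)+m_j\big(\lambda-H(z_j,\lambda)\big)\psi_j
\]
is singular.

\subsection{From a domain to a network}

\begin{prop}\label{prop:disc}
If $(\bU,V)$ is a stable stationary solution, then there are stable networks whose ranges converge to $V(\oo)$.
\end{prop}

\begin{proof}
Let $R=(1-\tau\gamma\Delta_\nu)^{-1}$ with $\tau>0$. Cut $\Omega$ into cells $E_1,\dots,E_M$ of positive measure and of diameter at most $r$, each contained in one set $\Omega_i$. Let $P$ be the averaging over cells, and let $X$ be its range. The operator $D=\tau^{-1}(PRP-I)$ on $L^\infty(\Omega)$ leaves $X$ invariant. Since $R1=1$, it acts on $X$ as the coupling term in \eqref{comp}, with
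\[
m_j=|E_j|,\qquad c_{jk}=c_{kj}=\frac1\tau\int_{E_j}R\one_{E_k}\dx>0 .
\]
The operator $\widetilde G=(1-D)^{-1}=\tau(1+\tau-PRP)^{-1}$ is given by a Neumann series, and it also leaves $X$ invariant.

We claim that $\widetilde G$ can be made arbitrarily close to $G$ in the operator norm on $L^\infty(\Omega)$. Fix $\tau$ and let $r\to0$. Since $R$ maps the unit ball of $L^p(\Omega)$ to an equicontinuous family, we have $\|(P-I)R\|\to0$. For the same reason, $RF(x)=\int_\Omega\rho_xF$, where $\{\rho_x:x\in\oo\}$ is a compact subset of $L^{p'}(\Omega)$. As $P\to I$ strongly on $L^{p'}(\Omega)$, we also get $\|R(P-I)\|\to0$. Hence $PRP\to R$ in norm, and
\[
\widetilde G\to\tau(1+\tau-R)^{-1}=\frac{\tau}{1+\tau}I+\frac1{1+\tau}\big(1-(1+\tau)\gamma\Delta_\nu\big)^{-1}.
\]
By the resolvent identity, the right-hand side differs from $G$ by $O(\tau)$. This proves the claim. From now on, we consider a sequence of discretisations with $r\to0$ and $\widetilde G\to G$.

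For $\Re\lambda\ge0$, the operator
\begin{equation}\label{fred}
I-G\big(1-\lambda+H((\bU,V),\lambda)\big)
\end{equation}
is an injective compact perturbation of the identity on $L^\infty(\Omega)$, so it is invertible. Define $\widetilde\Phi$ by \eqref{Phi} with $\widetilde G$ in place of $G$, and let $W=PV$. Then $\widetilde\Phi(W)\to0$, and $\widetilde\Phi'(W)$ converges to the operator \eqref{fred} with $\lambda=0$. Thus the map \eqref{newton} for $\widetilde\Phi$ is a contraction of a small ball around $W$. It preserves the finite-dimensional space $X$. We obtain $\widetilde V\in X$ with $D\widetilde V+h(\cdot,\widetilde V)=0$ and $\|\widetilde V-V\|_\infty\to0$. The values of the function $\widetilde Z$, equal to $z_i(\widetilde V)$ on $\Omega_i$, form an equilibrium of \eqref{comp}.

Suppose that, along a subsequence, $\bN(\lambda)$ is singular for some $\Re\lambda\ge0$. These numbers $\lambda$ are bounded, as in \eqref{apriori}, so we may assume that they converge. The operators $I-\widetilde G(1-\lambda+H(\widetilde Z,\lambda))$ are then not injective, yet they converge in norm to an invertible operator \eqref{fred}. This contradiction completes the proof.
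\end{proof}

\subsection{From a network to a domain}

\begin{prop}\label{prop:dom}
Let the range $I$ of a stable network be contained in $\cP_1$ and meet $\cP_2$. Let $N\ge3$, or let $N=2$ and $M\le2$. Then, for every $\gamma>0$, there are smooth domains in $\R^N$ with stable discontinuous stationary solutions whose ranges $V(\oo)$ converge to $I$.
\end{prop}

\begin{proof}
A dilation changes $\gamma$ arbitrarily, so it suffices to construct domains $\Omega_\gamma$ for $\gamma\to\infty$.

\smallskip
\emph{Step 1. A neck.} Write $x=(x_1,x')$. Fix a smooth function $\varrho>0$ with $|t|\le\varrho(t)\le1$ for $|t|\le1$ and $\varrho(t)=|t|$ for $|t|\ge1$. For $0<\varepsilon\le1$, put
\begin{gather*}
Y_\varepsilon=\{|x_1|<2,\ |x'|<\varepsilon\varrho(x_1/\varepsilon)\},\\
C^\pm=\{|x'|<\pm x_1<2\},\qquad B^\pm=C^\pm\cap\{|x_1|>1\}.
\end{gather*}
The set $Y_\varepsilon\setminus(C^+\cup C^-)$ is contained in $\varepsilon Y_1\subset Y_\varepsilon$. We rescale the Sobolev inequality on $Y_1$ and use $N/q+1-N/2\ge0$ to obtain, uniformly in $\varepsilon$,
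\begin{equation}\label{neck}
\|w\|_{L^q(\varepsilon Y_1)}\le C\big(\|\nabla w\|_{L^2(\varepsilon Y_1)}+\|w\|_{L^q(\varepsilon B^+)}\big),\qquad\text{where}\quad\varepsilon B^+\subset C^+ .
\end{equation}
Let $[w]$ be the mean value of $w$ over $B^+$ minus its mean value over $B^-$, and define
\[
\cp(\varepsilon)=\min\big\{\|\nabla w\|_{L^2(Y_\varepsilon)}^2:\ [w]=1\big\}>0 .
\]
This function is continuous, as one sees by stretching the variable $x'$. Since $N\ge2$, a point has zero capacity, so the functions which vanish near the origin are dense in $W^{1,2}(C^\pm)$. For the same reason, there are functions on $C^+$ with arbitrarily small Dirichlet integral which vanish near the origin and equal $1$ on $B^+$. Hence $\cp(\varepsilon)\to0$ as $\varepsilon\to0$.

Let $w_\varepsilon$ be the minimiser with mean values $0$ on $B^-$ and $1$ on $B^+$. It satisfies
\begin{equation}\label{EL}
\int_{Y_\varepsilon}\nabla w_\varepsilon\cdot\nabla\psi\dx=\cp(\varepsilon)\,[\psi]\qquad\text{for all}\quad\psi\in W^{1,2}(Y_\varepsilon).
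\end{equation}
The functions $\cp(\varepsilon)^{-1/2}(w_\varepsilon-1)$ are bounded in $W^{1,2}(C^+)$. Testing \eqref{EL} with functions on $C^+$ which vanish near the origin, we see that every weak limit is constant. It is zero because of its mean value on $B^+$. The same argument applies to $\cp(\varepsilon)^{-1/2}w_\varepsilon$ on $C^-$. By the Rellich theorem,
\[
\|w_\varepsilon-1\|_{L^2(C^+)}+\|w_\varepsilon\|_{L^2(C^-)}=o\big(\cp(\varepsilon)^{1/2}\big).
\]
Take a smooth function $0\le\zeta(x_1)\le1$, equal to $1$ on $[-1,1]$ and to $0$ near $\pm2$. Put $\widetilde w_\varepsilon=\zeta w_\varepsilon+(1-\zeta)\one_{\{x_1>0\}}$. Then $\|\nabla\widetilde w_\varepsilon\|^2_2\le(1+o(1))\cp(\varepsilon)$ and $[\widetilde w_\varepsilon]\to1$. So \eqref{EL} gives
\begin{equation}\label{cut}
\|\nabla(\widetilde w_\varepsilon-w_\varepsilon)\|_2^2=\|\nabla\widetilde w_\varepsilon\|_2^2-2\cp(\varepsilon)[\widetilde w_\varepsilon]+\cp(\varepsilon)=o(\cp(\varepsilon)).
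\end{equation}

\smallskip
\emph{Step 2. The domain.} The graph of the network embeds in $\R^N$. Place a ball at each vertex, join the balls by thin tubes along the edges, and pinch each tube conically at its midpoint. After smoothing, adjusting the radii and dilating, we obtain disjoint bounded connected open sets $D_1,\dots,D_M$ with the following properties.
\begin{itemize}
\item The volumes $|D_j|$ are proportional to $m_j$.
\item For each edge $\{j,k\}$ there is a congruent copy of the cylinder $\{|x_1|<2,\ |x'|<3\}$ in which the union of all these sets is $C^+\cup C^-$. One cone lies in $D_j$ and the other in $D_k$. The cylinders are pairwise disjoint.
\item Away from the tips of the cones, the boundaries are smooth and pairwise disjoint.
\end{itemize}
Multiplying all $m_j$ and $c_{jk}$ by one constant, we may assume that $|D_j|=m_j$. For large $\gamma$, choose $\varepsilon_{jk}$ such that
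\[
\gamma\cp(\varepsilon_{jk})=c_{jk}.
\]
Then $\varepsilon_{jk}\to0$ as $\gamma\to\infty$. Replacing each double cone by $Y_{\varepsilon_{jk}}$, we obtain a smooth domain $\Omega_\gamma$. By \eqref{neck} and the Sobolev inequalities on the fixed Lipschitz domains $D_j$, condition \eqref{sob} holds with $S$ independent of $\gamma$.

\smallskip
\emph{Step 3. The limit $\gamma\to\infty$.} Let $-\gamma\Delta_\nu\psi_\gamma=F_\gamma$, with $\psi_\gamma$ and $F_\gamma$ bounded in $L^2(\Omega_\gamma)$. We claim that, along a subsequence, there are numbers $\psi_j$ such that
\begin{equation}\label{conv}
\Big\|\psi_\gamma-\sum_j\psi_j\one_{D_j}\Big\|_2\to0,\qquad \int_{D_j}F_\gamma\dx\to\sum_kc_{jk}(\psi_j-\psi_k).
\end{equation}
Indeed, $\gamma\|\nabla\psi_\gamma\|_2^2$ is bounded. The first assertion follows from the Poincar\'e inequality on $D_j$, the $L^q$-bound \eqref{sob}, and $|\Omega_\gamma\setminus\bigcup D_j|\to0$.

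For the second, let $\chi_j$ be equal to $\widetilde w_{\varepsilon_{jk}}$ in each cylinder adjacent to $D_j$, oriented so that $C^+\subset D_j$. Elsewhere let $\chi_j=\one_{D_j}$. Then $\chi_j$ is bounded in $W^{1,2}(\Omega_\gamma)$ and $\|\chi_j-\one_{D_j}\|_2\to0$. By \eqref{EL} and \eqref{cut},
\[
\int_{\Omega_\gamma}F_\gamma\chi_j\dx=\gamma\int_{\Omega_\gamma}\nabla\psi_\gamma\cdot\nabla\chi_j\dx=\sum_kc_{jk}(\psi_j-\psi_k)+o(1).
\]

\smallskip
\emph{Step 4. An approximate solution.} Let $F=\sum_j(v_j+g(z_j))\one_{D_j}$ and $W_\gamma=GF$. By \eqref{conv}, the limit values $w_j$ of $W_\gamma$ solve
\[
\sum_kc_{jk}(w_j-w_k)+m_jw_j=m_j(v_j+g(z_j)).
\]
By \eqref{eq}, the unique solution is $w_j=v_j$. Thus $W_\gamma\to v_j$ in $L^2(D_j)$. For $t>\max v_j$ we have $|\{W_\gamma>t\}|\to0$, so Lemma~\ref{lem:stamp} gives $\sup W_\gamma\le t+o(1)$. The same argument applies to $-W_\gamma$. Hence the intervals $W_\gamma(\overline{\Omega_\gamma})$ converge to $I$.

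Choose a compact set $K\subset\cS$ whose levels cover a neighbourhood of $I$. We require that $K$ contains an arc around each $z_j$, and two arcs of different branches over an interval around a point $v_*\in I\cap\cP_2$. For large $\gamma$, select measurably a state $Z_\gamma(x)\in K$ at the level $W_\gamma(x)$. If $x\in D_j$ and the arc around $z_j$ contains this level, we take the state on that arc. Then we modify $Z_\gamma$ on two disjoint balls on which $W_\gamma$ is near $v_*$, with radii tending to zero, so that both branches over $v_*$ are used.

We have $Z_\gamma\to z_j$ in measure on $D_j$. So, by Lemma~\ref{lem:stamp}, the residual satisfies
\[
\eta=\big\|G\big(F-W_\gamma-g(Z_\gamma)\big)\big\|_\infty\le C\|F-W_\gamma-g(Z_\gamma)\|_p\to0 .
\]

\smallskip
\emph{Step 5. Stability.} Choose $\kappa\in(0,-a(K))$ such that $\bN(\lambda)$ is invertible for $\Re\lambda\ge-\kappa$. Suppose that \eqref{res} does not hold uniformly for large $\gamma$. Then, along a sequence $\gamma\to\infty$, there are $\Re\lambda_\gamma\ge-\kappa$ and $\|\psi_\gamma\|_2=1$ with $\|T_{Z_\gamma}(\lambda_\gamma)\psi_\gamma\|_2\to0$. By \eqref{apriori}, we may assume that $\lambda_\gamma\to\lambda$. Now \eqref{conv} gives $\bN(\lambda)\psi=0$ with $\sum m_j|\psi_j|^2=1$, which is impossible.

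Thus Lemma~\ref{lem:core} applies. It provides stable stationary solutions with $\|V-W_\gamma\|_\infty\to0$, and these use at least two branches.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Assume (i). Then $V(\oo)\subset\cP_1$, and $V(\oo)$ meets $\cP_2$ by \eqref{meet}. Both $\cP_1$ and $\cP_2$ are open, so Proposition~\ref{prop:disc} gives (iii). Proposition~\ref{prop:dom} shows that (iii) implies (ii), and (ii) clearly implies (i).
\end{proof}

\subsection{Reduction to two compartments}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
\emph{Necessity.} By Proposition~\ref{prop:disc}, there is a stable network with levels in $\V$. For $\lambda\ge0$, the matrix $\bN(\lambda)$ is real, symmetric and invertible, and it is positive definite for large $\lambda$. Hence $\bN(0)$ is positive definite. Its off-diagonal entries are non-positive, so its inverse has non-negative entries. Therefore the vector $\psi=\bN(0)^{-1}(1,\dots,1)^T$ has positive components, and
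\[
m_jH(z_j,0)\psi_j<\sum_kc_{jk}(\psi_j-\psi_k).
\]
For $t\in\R$, call an index $j$ \emph{$t$-minimal} if it minimises $\psi_j-tv_j$. For such an index, $\psi_j-\psi_k\le t(v_j-v_k)$ for all $k$, so \eqref{eq} yields
\begin{equation}\label{tmin}
H(z_j,0)\psi_j<t\,g(z_j).
\end{equation}
If $g(z_j)=0$ for some $t$-minimal index, then (A) holds. Assume that this happens for no $t$.

For large $t$, every $t$-minimal index has the highest level, so $g(z_j)>0$ by \eqref{eq}. Likewise, $g(z_j)<0$ for large negative $t$. Let $t_*$ be the supremum of those $t$ for which some $t$-minimal index has $g(z_j)<0$. There are finitely many indices, so one of them, say $1$, is $t_*$-minimal with $g(z_1)<0$. Another one, say $2$, is $t$-minimal along a sequence $t\downarrow t_*$ with $t>t_*$. It is also $t_*$-minimal, and $g(z_2)>0$. Comparing the two indices at $t_*$ and at $t>t_*$, we get
\[
\ell=v_2-v_1\ge0,\qquad\psi_2-\psi_1=t_*\ell .
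\]
By \eqref{tmin}, we have $p_1\psi_1<-t_*$ and $p_2\psi_2<t_*$. If $\ell=0$, then $\psi_1=\psi_2$ and $p_1+p_2<0$. If $\ell>0$, then
\[
1-\ell p_1>\psi_2/\psi_1,\qquad1-\ell p_2>\psi_1/\psi_2 .
\]
Thus $\ell p_1<1$ and $(1-\ell p_1)(1-\ell p_2)>1$. In both cases (B) holds.

\smallskip
\emph{Sufficiency.} In case (A), take the single state $z$ with weight $1$. In case (B) with $\ell=0$, take weights $\theta_j$ proportional to $1/|g(z_j)|$. In both cases, $\sum\theta_jg(z_j)=0$ and $\sum\theta_jH(z_j,0)<0$. By \eqref{coop}, this constant relaxed solution is stable for all $\Omega$ and $\gamma$, and Theorem~\ref{thm:relax}(c) applies.

In case (B) with $\ell>0$, put $M=2$, $c_{12}=1$ and $m_j=\ell/|g(z_j)|$. Then \eqref{eq} holds. By \eqref{coop}, for $\Re\lambda\ge0$,
\[
\Re\langle\bN(\lambda)\psi,\psi\rangle\ge(1-\ell p_1)|\psi_1|^2+(1-\ell p_2)|\psi_2|^2-2|\psi_1||\psi_2| .
\]
By (B), the right-hand side is positive for $\psi\ne0$. So the network is stable, and Proposition~\ref{prop:dom} applies.
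\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The FitzHugh--Nagumo nonlinearity}
The model example of \cite{CMKS} is
\begin{equation}\label{FN}
u_t=F(u)-v,\qquad v_t=\gamma\Delta_\nu v+\sigma u-\delta v-\rho,\qquad F(u)=u(1-u)(u-\beta),
\end{equation}
with positive parameters. Put $u_\pm=\frac13\big(1+\beta\pm\sqrt{1-\beta+\beta^2}\big)$ and $v_\pm=F(u_\pm)$.

\begin{prop}
For every domain and every $\gamma>0$, system \eqref{FN} has a stable discontinuous stationary solution if and only if
\begin{equation}\label{FNc}
\sigma(1+\beta-2u_+)-\delta v_+<\rho<\sigma(1+\beta-2u_-)-\delta v_- .
\end{equation}
\end{prop}

\begin{proof}
There are two branches: $k_1<u_-$ on $(v_-,\infty)$ and $k_2>u_+$ on $(-\infty,v_+)$. On both of them, $H=-\delta-\sigma/(\lambda-F'(u))$ has negative real part for $\Re\lambda\ge0$. So every relaxed solution is stable, and $h_1,h_2$ are strictly decreasing. Moreover, $h_1<h_2$ on $\cP_2=(v_-,v_+)$. The roots of $F(u)=v$ add up to $1+\beta$, so \eqref{FNc} means that $h_1(v_+)<0<h_2(v_-)$.

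If \eqref{FNc} holds, the non-empty open sets $\{h_1<0\}$ and $\{h_2>0\}$ cover $\cP_2$, so they intersect. At a common point, $\theta_1h_1+\theta_2h_2=0$ for suitable weights, and Theorem~\ref{thm:relax}(c) applies.

If $h_1(v_+)\ge0$, then $g>0$ at all stable states below the level $v_+$. For a stable stationary solution, testing the equation with $(v_+-V)_+$ gives $V\ge v_+$, so only $k_1$ is used. The case $h_2(v_-)\le0$ is symmetric.
\end{proof}

Condition \eqref{FNc} holds, in particular, when the only constant solution lies on the middle branch $u_-<u<u_+$. The stability theorems of \cite{CMKS} do not apply in that regime. If both $h_1$ and $h_2$ vanish somewhere in $(v_-,v_+)$, then Theorem~\ref{thm:all}, applied between their zeros, gives a stable solution for every partition.

\subsection{A system which needs two different levels}
Let $f=u-u^3$, $g=u(2-v^2)+v/2$ and $\V=(-1,1)$. The branches are $u=\pm1$, and $H=g_v$, so \eqref{coop} holds. On $\V$, we have $h_-<0<h_+$ and $h_-'h_+-h_+'h_-=2+v^2>0$. Thus (A) fails, and so does (B) with $\ell=0$. By the proof of Theorem~\ref{thm:large}, a fixed domain carries no uniformly stable sequence with $\gamma_j\to\infty$ and with $V_j$ in a compact subset of $\V$. However, (B) holds with $v_1=-1/2$ and $v_2=1/2$, where $p_1,p_2<0$. So suitable domains do carry stable discontinuous solutions with $V(\oo)\subset\V$.

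\subsection{The number of compartments cannot be bounded}\label{sec:many}
Fix $J\ge2$. Let $\bu=(w,y_1,\dots,y_{J+1})$ and
\[
w_t=-\prod_{l=2}^{2J}\Big(w-\frac l2\Big),\qquad(y_k)_t=-ky_k+v,\qquad g=-v-\sum_{k=1}^{J+1}b_k(w)y_k .
\]
The branches are given by $w=i$ and $y_k=v/k$, for $i=1,\dots,J$. On the $i$-th branch,
\[
H=-1-r_i(\lambda),\qquad r_i(\lambda)=\sum_{k=1}^{J+1}\frac{b_k(i)}{\lambda+k}.
\]
The Cauchy matrix $\big(1/(j+k)\big)$, with $0\le j\le J$ and $1\le k\le J+1$, is invertible. So we may choose polynomials $b_k$ such that
\[
r_i(0)=0,\qquad r_i(j)=(j+1)(J\delta_{ij}-1)\quad\text{for}\quad j=1,\dots,J .
\]
The function $\sum_ir_i$ vanishes at $0,\dots,J$, and hence identically. Therefore $V=0$ and $\theta_i=1/J$ form a relaxed solution with $\sum\theta_iH=-1$. By Theorem~\ref{thm:relax}, stable discontinuous stationary solutions exist in every domain and for every $\gamma>0$.

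On the other hand, $H(z,j)=j$ on all branches except the $j$-th. If a stationary solution or a network omits that branch, then $T_Z(j)$ or $\bN(j)$ annihilates the constants, so $j>0$ is an eigenvalue. Consequently, every constant solution is unstable, every stable stationary solution uses all $J$ branches, and every stable network has at least $J$ compartments.

\end{document}
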